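# Optimal-order pressure stabilisation for equal-order Stokes elements on arbitrarily anisotropic meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frei proved that an edge-stabilised equal-order method for the Stokes equations converges with order $\min\{r,3/2\}$ in the energy norm, for degrees $r\le 3$, on maximum-angle meshes that are quasi-uniform outside a set of area $O(h)$. We obtain the optimal order $r$ for every degree, under the maximum angle condition alone, with two symmetric stabilisations of the same spaces. The first subtracts local polynomial fits from the pressure and works in two and three dimensions. The second is a two-dimensional gradient-jump method with a compact stencil. We also prove that the exponent $3/2$ is sharp for the original stabilisation, and that the usual locally weighted and interior penalty terms are not uniformly stable on this class of meshes.

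## 1. Introduction

### Known results

Frei [1] discretises the Stokes equations by continuous elements of equal degree $r$ and adds the term

$$
S(p,q)=\gamma h^2\Big(\sum_{e\in\mathcal F^a}\int_e\{h_n\nabla p\cdot\nabla q\}+\sum_{e\in\mathcal F^0}\int_e\{h_n\}[\nabla p]\cdot[\nabla q]\Big).\tag{1}
$$

Here $h$ is the global mesh size, $h_n|_K=|K|/|e|$, and braces and brackets denote averages and jumps. The set $\mathcal F^a$ consists of the edges of anisotropic cells, and $\mathcal F^0$ of the edges between regular cells.

His main result [1, Theorem 5.1] gives the order $\min\{r,3/2\}$ in the energy norm and $\min\{r+1,5/2\}$ for the velocity in $L^2$. It assumes that:

- the domain is a convex polygon and $1\le r\le3$;
- the mesh satisfies a maximum angle condition and has bounded vertex valence;
- the mesh is quasi-uniform outside a set of area $O(h)$;
- $u\in H^{r+1}$ and $p\in H^r\cap W^{1,\infty}$.

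Without the area condition, his orders are $1$ and $2$.

Other results for anisotropic meshes restrict either the order or the mesh structure.

- Micheletti, Perotto and Picasso [2] treat low-order Galerkin least-squares methods.
- The residual-based and local projection analyses in [3, 4] limit the change of anisotropy between neighbouring cells.
- Ainsworth, Barrenechea and Wachtel [5] treat discontinuous pressures on structured edge and corner patches. Barrenechea and Wachtel [6] treat the lowest-order Taylor–Hood pair on such patches.
- The Crouzeix–Raviart element and its pressure-robust variant are stable on general anisotropic meshes, but are nonconforming and of first order [7, 8].

We know of no estimate of order above $3/2$ for continuous equal-order elements on Frei's class of meshes.

### New results

Theorems 1 and 2 give the optimal energy order $r$ for every $r\ge1$. They need no quasi-uniform part, area condition, valence bound, convexity or $W^{1,\infty}$ regularity. Under the dual regularity estimate that is also used in [1], the $L^2$ order is $r+1$.

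Theorem 1 also covers three dimensions, graded meshes and solutions of minimal regularity. Its stability constant does not depend on the maximum angle. Theorem 3 shows that (1) has to be modified to obtain these orders.

We build on several known ideas: local projection stabilisation [9] and its overlapping form [10], Jamet's interpolation estimate [11], Rand's smoothing on an auxiliary isotropic cover [12], Verfürth's trick [13], and the weak pressure Poisson equation used by Glowinski and Pironneau [14].

The main step is an inequality of the form

$$
h\|\nabla q\|\le\varepsilon\|q\|+C_\varepsilon\, s(q,q)^{1/2}
$$

for stabilisations $s$ that are consistent to high order. It replaces the construction of velocity test functions on individual anisotropic cells.

## 2. Setting and results

### 2.1 Notation

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. The Dirichlet boundary $\Gamma_D\subset\partial\Omega$ is a nonempty finite union of closed $(d-1)$-simplices, which we call facets. Put

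$$
V=\{v\in H^1(\Omega)^d:v|_{\Gamma_D}=0\}.
$$

Let $Q=L^2(\Omega)$, with mean value zero imposed if $\Gamma_D=\partial\Omega$. We write $\|\cdot\|_D$ and $\|\cdot\|_{\infty,D}$ for the $L^2(D)$ and $L^\infty(D)$ norms, and omit $D=\Omega$.

We scale the viscosity to one. For $f\in L^2(\Omega)^d$, the solution $(u,p)\in V\times Q$ satisfies

$$
A(u,p;v,q):=(\nabla u,\nabla v)-(p,\operatorname{div}v)+(\operatorname{div}u,q)=(f,v)\qquad\forall(v,q)\in V\times Q.
$$

*Dual regularity* means that the solution of $A(v,q;u^*,p^*)=(g,v)$ for all $(v,q)$ satisfies $\|u^*\|_{H^2}+\|p^*\|_{H^1}\le C\|g\|$. We assume it only for the $L^2$ velocity estimates.

A *mesh* is a conforming partition into closed simplices that resolves $\Gamma_D$. If $d=2$, strictly convex quadrilaterals are also allowed. Let $h_K=\operatorname{diam}K$ and $h=\max_Kh_K$.

Let $X_h$ be the continuous Lagrange space of degree $r\ge1$, with $P_r$ on simplices, mapped $Q_r$ on quadrilaterals, and equispaced nodes. Its interpolation operator $I_h$ reproduces $P_r$ on every cell. Put $V_h=X_h^d\cap V$ and $Q_h=X_h\cap Q$. We seek $(u_h,p_h)\in V_h\times Q_h$ with

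$$
A(u_h,p_h;v,q)+s(p_h,q)=(f,v)+\ell(q)\qquad\forall(v,q)\in V_h\times Q_h.\tag{2}
$$

The form $s$ is symmetric and positive semidefinite, and $\ell$ is linear. We write

$$
|q|_s=s(q,q)^{1/2},\qquad \beta(q)=\sup_{0\ne v\in V_h}\frac{(q,\operatorname{div}v)}{\|\nabla v\|}.
$$

**The angle condition.** For a simplex $K$, let $\kappa_K\ge1$ be the least number such that

$$
|\xi|\le\kappa_K\max_e|\xi\cdot t_e|\qquad\forall\xi\in\mathbb R^d,
$$

where the $t_e$ are the unit edge vectors. For a triangle with largest angle $\theta$, this gives $\kappa_K=1/\cos(\theta/2)$. A uniform bound $\kappa_K\le\kappa$ is Jamet's form of the *maximum angle condition* [11, 12].

For a quadrilateral, let $1/\kappa_K$ be the smallest sine of an interior angle. In neither case does $\kappa_K\le\kappa$ restrict aspect ratios or the relative sizes of neighbouring cells.

**Weights.** A function $\rho$ on $\overline\Omega$ is *$\delta$-admissible* if

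$$
\kappa_Kh_K\le\rho\le\delta\ \text{ on every cell }K,\qquad |\rho(x)-\rho(y)|\le\delta|x-y|.
$$

Under the maximum angle condition, the constant $\rho=\kappa h$ is admissible as soon as $\kappa h\le\delta$. On any mesh with $\max_K\kappa_Kh_K\le\delta$, a local choice is

$$
\rho(x)=\max_K\big(\kappa_Kh_K-\delta\operatorname{dist}(x,K)\big).
$$

The energy norm is

$$
|||(v,q)|||^2=\|\nabla v\|^2+\|q\|^2+\|\rho\nabla q\|^2.
$$

For $\rho=\kappa h$ it is equivalent to the norm in [1].

**Patches.** Choose points $x_1,x_2,\ldots\in\overline\Omega$ successively, each outside the open balls

$$
B_j=B(x_j,\rho_j),\qquad \rho_j=\rho(x_j),
$$

already chosen. Stop when the balls cover $\overline\Omega$, which happens because $\min\rho>0$. Write $\lambda B_i$ for the concentric dilate. Put $D_i=\Omega\cap2B_i$, and let $\omega_i$ be the union of the cells that meet $2B_i$. No coarse mesh is needed. For $p\in L^2(\Omega)$ define

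$$
E(p)^2=\sum_i\min_{\pi\in P_r}\|p-\pi\|_{D_i}^2.
$$

### 2.2 Method I: subtracting polynomial fits

Let $a_K$ be symmetric forms such that $a_K(q,q)$ is equivalent to $\|\nabla q\|_K^2$ on $X_h|_K$, uniformly in $K$. The choice $a_K(p,q)=(\nabla p,\nabla q)_K$ always qualifies.

On simplices with $r\le d+1$ one may also use the edge or face integrals from (1),

$$
a_K(p,q)=\sum_{e\subset\partial K}\frac{|K|}{|e|}\int_e\nabla p\cdot\nabla q.
$$

Indeed, a polynomial of degree at most $d$ that vanishes on all $d+1$ faces is zero. Affine scaling, applied to each partial derivative separately, then gives the equivalence.

Fix any $\gamma>0$. Method I is (2) with $\ell=0$ and

$$
s(q,q)=\gamma\sum_i\rho_i^2\min_{\pi\in P_r}\sum_{K\subset\omega_i}a_K(q-\pi,q-\pi).\tag{3}
$$

Each minimiser is an orthogonal projection, so this is a quadratic form. Its matrix is a weighted stiffness matrix minus one term of rank $\dim P_r-1$ per patch. It can be applied with work proportional to the number of cells.

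**Theorem 1.** *There is $\delta>0$, depending only on $\Omega,\Gamma_D,r$, such that the following holds for Method I, for every mesh and every $\delta$-admissible weight.*

*(a) Problem (2) is uniquely solvable, and for all $(v,q)\in V_h\times Q_h$,*

$$
|||(v,q)|||\le C\sup_{0\ne(\varphi,\psi)\in V_h\times Q_h}\frac{A(v,q;\varphi,\psi)+s(q,\psi)}{|||(\varphi,\psi)|||}.
$$

*(b) With no additional regularity of the solution,*

$$
\|\nabla(u-u_h)\|+\|p-p_h\|\le C\mathcal E_1,\qquad \mathcal E_1:=\inf_{v_h\in V_h}\|\nabla(u-v_h)\|+E(p).
$$

*Under dual regularity, $\|u-u_h\|\le C\|\rho\|_\infty\mathcal E_1$.*

*(c) If $\kappa_K\le\kappa$ for all cells, $u\in H^{r+1}$ and $p\in H^r$, then*

$$
\mathcal E_1+|||(u-u_h,p-p_h)|||\le C\big(\kappa\|\rho^r\nabla^{r+1}u\|+\|\rho^r\nabla^rp\|\big).
$$

*The constant $C$ depends only on $\Omega,\Gamma_D,r,\gamma$ and the equivalence constants of the forms $a_K$.*

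In particular, take $\rho=\kappa h$. On every maximum-angle mesh with $h\le\delta/\kappa$ we get

$$
\begin{aligned}
|||(u-u_h,p-p_h)|||&\le C_\kappa h^r\big(|u|_{H^{r+1}}+|p|_{H^r}\big),\\
\|u-u_h\|&\le C_\kappa h^{r+1}\big(|u|_{H^{r+1}}+|p|_{H^r}\big),
\end{aligned}\tag{4}
$$

where the second estimate assumes dual regularity.

### 2.3 Method II: signed sums of gradient jumps

Let $d=2$, $\kappa_K\le\kappa$ and $\rho=\kappa h$. Let $\mathcal N$ be the set of Lagrange nodes not on $\partial\Omega$. For $z\in\mathcal N$, let $\phi_z$ be the nodal basis function and $m_z$ the area of its support. Define

$$
j_z(q)=(\nabla q,\nabla\phi_z),\qquad s_0(p,q)=h^4\sum_{z\in\mathcal N}m_z^{-1}j_z(p)j_z(q).
$$

For $q\in X_h$, integration by parts gives

$$
j_z(q)=\sum_e\int_e[\partial_nq]\,\phi_z-\sum_K\int_K\Delta q\,\phi_z.
$$

Thus the gradient jumps near a node are summed with their signs before they are squared.

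Let $\mathcal Z$ be the set of boundary vertices that are not corners of $\Omega$. Let $l_z$ be the total length of the two boundary edges at $z$, and $\partial_t$ the tangential derivative. Put

$$
s_\partial(p,q)=\sum_{z\in\mathcal Z}\sum_{k=1}^r\frac{h^{2k+3}}{l_z}[\partial_t^kp]_z[\partial_t^kq]_z.
$$

Fix any $\gamma>0$. Method II is (2) with

$$
s=\gamma(s_0+s_\partial),\qquad \ell(q)=\gamma h^4\sum_{z\in\mathcal N}m_z^{-1}(f,\nabla\phi_z)\,j_z(q).
$$

It couples two pressure nodes only if each shares a cell with a common node. The patches are used only in its analysis.

**Theorem 2.** *There is $h_0>0$, depending only on $\Omega,\Gamma_D,r,\kappa$, such that for $h\le h_0$ Method II is uniquely solvable and uniformly inf-sup stable in the norm $(|||(v,q)|||^2+|q|_s^2)^{1/2}$. If $p\in H^1$, then*

$$
|||(u-u_h,p-p_h)|||\le C\mathcal E_2,\qquad
\mathcal E_2:=\inf_{(v_h,q_h)\in V_h\times X_h}\Big(|||(u-v_h,p-q_h)|||+s_\partial(q_h,q_h)^{1/2}\Big).
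$$

*Under dual regularity, $\|u-u_h\|\le Ch\,\mathcal E_2$. If $u\in H^{r+1}$ and $p\in H^r$, then $\mathcal E_2\le Ch^r(|u|_{H^{r+1}}+|p|_{H^r})$, so (4) holds. The constant $C$ depends only on $\Omega,\Gamma_D,r,\kappa,\gamma$.*

This is a best-approximation estimate for both unknowns, up to a term that involves only the boundary trace of the pressure.

### 2.4 Sharpness and instability

**Theorem 3.** *Let $\Omega=(0,1)^2$, let $\Gamma_D$ consist of the left, bottom and right sides, and let $r\ge1$. The following hold for meshes of right triangles that satisfy the mesh assumptions of [1].*

*(a) There are a smooth solution and a family of meshes with $h\to0$ such that every solution of (2) with $s=S$ and $\ell=0$ satisfies*

$$
|||(u-u_h,p-p_h)|||\ge ch^{3/2}.
$$

*Here the norm is taken with $\rho=h$.*

*(b) Suppose that, with $M$ independent of the mesh,*

$$
s(q,q)\le M\Big(\sum_Kh_K^2\|\nabla q\|_K^2+\sum_{e\not\subset\partial\Omega}\|[\nabla q]\|_e^2\Big).
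$$

*Then for every $\varepsilon>0$ there are a mesh with $h\le\varepsilon$ and a nonzero $q\in Q_h$ such that $\beta(q)+|q|_s\le\varepsilon\|q\|$.*

Part (b) applies to the classical interior penalty term with any bounded weights. It also applies to the locally weighted term $S_2$ of [1, Section 6], which is tested there without a stability proof.

## 3. Approximation

Throughout, $\delta$ is taken small enough for the finitely many dilation factors that occur. Constants do not depend on $\delta$. When a factor $\Lambda\ge1$ is present, $C_\Lambda$ may depend on it and $C$ does not.

### 3.1 Preliminaries

We use three standard facts; see [16, Chapters 1 and 4] and [17, Chapter I].

**(F1)** There are $t_0,C_0>0$ with the following property. For $x\in\overline\Omega$ and $0<t\le t_0$ there is an open set $U(x,t)$, star-shaped with respect to a ball of radius $t$, such that

$$
\Omega\cap B(x,t)\subset U(x,t)\subset\Omega\cap B(x,C_0t).
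$$

If $B(x,t)\subset\Omega$, take this ball. Otherwise take a boundary point in $B(x,t)$ as origin, and write $\Omega$ locally as $\{y_d>g(y')\}$ with $g$ Lipschitz of constant $M$. Then take

$$
U(x,t)=\{|y'|<2t,\ g(y')<y_d<(5M+2)t\}.
$$

It follows that $\Omega\cap B(x,t)$ contains a ball of radius $t/C_0$.

**(F2)** (Bramble–Hilbert.) For $U=U(x,t)$ and $g\in H^k(U)$ there is $\pi\in P_{k-1}$ with

$$
\|\nabla^j(g-\pi)\|_U\le Ct^{k-j}\|\nabla^kg\|_U\qquad(0\le j\le k).
$$

If $k-1>d/2$, then also $\|\nabla(g-\pi)\|_{\infty,U}\le Ct^{k-1-d/2}\|\nabla^kg\|_U$.

**(F3)** Every $g\in H^1(\Omega)$ satisfies $\|g\|_{\partial\Omega}^2\le C\|g\|\,\|g\|_{H^1}$. Every $q\in L^2(\Omega)$ of mean zero equals $\operatorname{div}v$ for some $v\in H_0^1(\Omega)^d$ with $\|\nabla v\|\le C\|q\|$.

The centres satisfy $|x_i-x_j|\ge\min(\rho_i,\rho_j)$ for $i\ne j$. The Lipschitz bound on $\rho$ and a volume count therefore give the following overlap property.

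**(O)** If $\delta\Lambda\le1/2$, then $\rho_i/2\le\rho\le3\rho_i/2$ on $\overline\Omega\cap\Lambda B_i$. Each point of $\overline\Omega$ lies in at most $C\Lambda^d$ of the balls $\Lambda B_i$, and each such ball contains at most $C\Lambda^d$ centres.

In particular, $\omega_i\subset4B_i$, and $\kappa_Kh_K\le2\rho_i$ for $K\subset\omega_i$.

### 3.2 Interpolation

For simplices the next lemma is essentially due to Jamet [11]. We include a proof.

**Lemma 1.** *For Lipschitz $g$ on a cell $K$,*

$$
\|I_hg\|_{\infty,K}\le C\|g\|_{\infty,K},\qquad \|\nabla I_hg\|_{\infty,K}\le C\kappa_K\|\nabla g\|_{\infty,K}.
$$

*For $g\in C^2(K)$,*

$$
\|\nabla(g-I_hg)\|_{\infty,K}\le C\kappa_Kh_K\|\nabla^2g\|_{\infty,K}.
$$

*Proof.* The first bound holds because the reference basis functions are bounded. The third follows from the second by subtracting an affine Taylor polynomial. We prove the second, assuming $\|\nabla g\|_{\infty,K}=1$.

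Let $K$ be a simplex and $e$ an edge vector. The nodes lie on lines parallel to $e$, which project onto the degree-$r$ Lagrange nodes of a face. If the nodal values are constant on each line, the interpolant is therefore constant in direction $e$.

Hence $e\cdot\nabla I_hg$ depends linearly on the differences of nodal values along these lines, through a map fixed on the reference simplex. Each difference is at most $|e|$. Thus $|t_e\cdot\nabla I_hg|\le C$, and the definition of $\kappa_K$ gives the claim.

Now let $K=F([0,1]^2)$ with $F$ bilinear. In terms of the side vectors,

$$
\partial_xF=(1-y)a_0+ya_1,\qquad \partial_yF=(1-x)b_0+xb_1.
$$

Put $a(y)=(1-y)|a_0|+y|a_1|$ and $b(x)=(1-x)|b_0|+x|b_1|$. Expanding the determinant into its four corner terms gives $|\det DF|\ge a(y)b(x)/\kappa_K$.

Let $L_k$ be the one-dimensional Lagrange basis at the points $k/r$. The simplex case in one dimension gives

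$$
|\partial_x((I_hg)\circ F)|\le C\sum_k|L_k(y)|\,a(k/r)\le Ca(y).
$$

The last step uses $|L_k(y)|\le Cy$ for $k>0$ and $|L_k(y)|\le C(1-y)$ for $k<r$. Likewise $|\partial_y((I_hg)\circ F)|\le Cb(x)$. Cramer's rule now gives $|\nabla I_hg|\le C\kappa_K$. ∎

### 3.3 Comparing and gluing local polynomials

In the next two lemmas, let $g\in L^2(\Omega)$, let $\pi_i\in P_r$ be arbitrary, and let $\alpha\in\{-2,0,2\}$. Put

$$
\eta^2=\sum_i\rho_i^\alpha\|g-\pi_i\|_{D_i}^2.
$$

**Lemma 2.** *If $\delta$ is small enough in terms of $\Lambda$, then*

$$
\sum_i\ \sum_{j:\,x_j\in\Lambda B_i}\rho_i^\alpha\|\pi_i-\pi_j\|_{B_i}^2\le C_\Lambda\eta^2.
$$

*Proof.* Let $x_j\in\Lambda B_i$. Both centres lie in the connected set $\overline{U(x_i,\Lambda\rho_i)}$. The balls $B_l$ that meet this set cover it. By (O), they have radii comparable to $\rho_i$ and centres in $(C_0\Lambda+4)B_i$, and there are at most $C_\Lambda$ of them. Hence $B_i$ and $B_j$ are joined by a chain of at most $C_\Lambda$ such balls, in which consecutive balls meet at a point of $\overline\Omega$.

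If $B_l$ and $B_m$ meet at such a point $y$, then $D_l\cap D_m$ contains $\Omega\cap B(y,\min(\rho_l,\rho_m))$. By (F1), it contains a ball $B$ of radius $c\rho_i$. Scaling and equivalence of norms on $P_r$ give

$$
\|\pi_l-\pi_m\|_{B_i}\le C_\Lambda\|\pi_l-\pi_m\|_B\le C_\Lambda\big(\|g-\pi_l\|_{D_l}+\|g-\pi_m\|_{D_m}\big).
$$

Sum along the chain, square, and sum over $i$ and $j$. By (O), each index $l$ occurs at most $C_\Lambda$ times. ∎

Fix a nonnegative $\chi\in C_c^\infty(B(0,2))$ that equals $1$ on $B(0,1)$. Put $\chi_j(x)=\chi((x-x_j)/\rho_j)$ and $\theta_j=\chi_j/\sum_l\chi_l$. On $\overline\Omega$ these functions form a smooth partition of unity, and (O) gives $|\nabla^k\theta_j|\le C_k\rho_j^{-k}$.

**Lemma 3.** *The function $w=\sum_j\theta_j\pi_j$ satisfies*

$$
\sum_i\rho_i^{\alpha+d+2k}\|\nabla^k(w-\pi_i)\|_{\infty,\omega_i}^2\le C\eta^2\qquad(0\le k\le r+1)\tag{5}
$$

*and*

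$$
\sum_i\rho_i^\alpha\Big(\|I_hw-\pi_i\|_{\omega_i}^2+\rho_i^2\|\nabla(I_hw-\pi_i)\|_{\omega_i}^2\Big)\le C\eta^2.\tag{6}
$$

*Proof.* On $\omega_i$ we have $w-\pi_i=\sum_j\theta_j(\pi_j-\pi_i)$, and only indices with $x_j\in10B_i$ contribute. The product rule and scaling give

$$
\|\nabla^k(w-\pi_i)\|_{\infty,\omega_i}\le C\rho_i^{-k-d/2}\sum_{j:\,x_j\in10B_i}\|\pi_j-\pi_i\|_{B_i}.
$$

Lemma 2 now gives (5).

For $K\subset\omega_i$ we have $I_hw-\pi_i=I_h(w-\pi_i)$ and $\kappa_Kh_K\le2\rho_i$. The first and third bounds of Lemma 1 yield

$$
\|I_hw-\pi_i\|_{\infty,K}+\rho_i\|\nabla(I_hw-\pi_i)\|_{\infty,K}\le C\sum_{k=0}^2\rho_i^k\|\nabla^k(w-\pi_i)\|_{\infty,\omega_i}.
$$

Since $|\omega_i|\le C\rho_i^d$, (6) follows from (5). ∎

### 3.4 Velocity and pressure approximation

**Lemma 4.**

*(a) Let $k\in\{1,2\}$ and $v\in V\cap H^k(\Omega)^d$. There is $v_h\in V_h$ with*

$$
\|\rho^{-1}(v-v_h)\|+\|\nabla(v-v_h)\|\le C\|\rho^{k-1}\nabla^kv\|.
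$$

*The same holds with $\partial\Omega$ in place of $\Gamma_D$.*

*(b) If $\kappa_K\le\kappa$ for all cells and $v\in V\cap H^{r+1}(\Omega)^d$, then*

$$
\inf_{v_h\in V_h}\|\nabla(v-v_h)\|\le C\kappa\|\rho^r\nabla^{r+1}v\|.
$$

*(c) For $p\in L^2(\Omega)$, let $\pi_i$ be its $L^2(D_i)$ projection onto $P_r$. Put $w=\sum_i\theta_i\pi_i$ and $p_I=I_hw$. Then*

$$
\|p-p_I\|^2+\sum_i\rho_i^2\|\nabla(p_I-\pi_i)\|_{\omega_i}^2\le CE(p)^2.
$$

*If $p\in H^k(\Omega)$ with $1\le k\le r+1$, then*

$$
E(p)+\|\rho\nabla(p-p_I)\|\le C\|\rho^k\nabla^kp\|.
$$

*Proof.* Put $U_i=U(x_i,4\rho_i)$. By (O), these sets have bounded overlap, and $\rho$ is comparable to $\rho_i$ on $U_i$.

(a) We work componentwise. By (F2) there is $\pi_i\in P_{k-1}$ with

$$
\|v-\pi_i\|_{U_i}+\rho_i\|\nabla(v-\pi_i)\|_{U_i}\le Cb_i,\qquad b_i:=\rho_i^k\|\nabla^kv\|_{U_i}.\tag{7}
$$

We modify $\pi_i$ so that it vanishes on $\Gamma_D\cap2B_i$ whenever this set is nonempty.

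Suppose a facet $G$ meets $2B_i$ at a point $y$. Multiply $v-\pi_i$ by a cutoff that equals $1$ on $3B_i$ and is supported in $4B_i$. The trace inequality in (F3) and $v|_G=0$ give

$$
\|\pi_i\|_{G\cap3B_i}^2\le C\rho_i^{-1}b_i^2.
$$

Since $G$ is a fixed simplex, $G\cap3B_i$ contains a $(d-1)$-dimensional ball of radius $c\rho_i$. As $\pi_i$ is affine, we obtain

$$
|\pi_i(y)|+\rho_i|\nabla_G\pi_i|\le C\rho_i^{-d/2}b_i,\tag{8}
$$

where $\nabla_G$ is the tangential gradient. There are two cases.

- All facets that meet $2B_i$ are parallel. For small $\delta$ they are then coplanar, with unit normal $n$. Replace $\pi_i$ by $(n\cdot\nabla\pi_i)\,n\cdot(x-y)$.
- Two of these facets are not parallel. Their tangential gradients then control the full gradient, with a constant that depends only on the finitely many facets. Replace $\pi_i$ by $0$.

By (8), estimate (7) survives in both cases. Now $w=\sum_i\theta_i\pi_i$ vanishes on $\Gamma_D$, and so does $v_h=I_hw$. Estimate (6) with $\alpha=-2$, together with (7), gives

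$$
\|\rho^{-1}(v-v_h)\|^2+\|\nabla(v-v_h)\|^2\le C\sum_i\rho_i^{-2}b_i^2\le C\|\rho^{k-1}\nabla^kv\|^2.
$$

(b) For $r=1$, use (a). For $r\ge2$ we have $r>d/2$, and we take $v_h=I_hv$. Subtract the polynomial from (F2) and apply Lemma 1 to get

$$
\|\nabla(v-I_hv)\|_{\infty,\omega_i}\le C\kappa\rho_i^{r-d/2}\|\nabla^{r+1}v\|_{U_i}.
$$

Square, multiply by $|\omega_i|\le C\rho_i^d$, and sum.

(c) The first estimate follows from (6) with $\alpha=0$. For the second, let $\pi_i'$ be the polynomial given by (F2) for $p$ on $U_i$. Then

$$
\|p-\pi_i\|_{D_i}+\|\pi_i-\pi_i'\|_{D_i}\le C\rho_i^k\|\nabla^kp\|_{U_i}.
$$

The set $D_i$ contains a ball of radius $c\rho_i$. So the same bound holds for $\rho_i\|\nabla(\pi_i-\pi_i')\|_{D_i}$, and hence for $\rho_i\|\nabla(p-\pi_i)\|_{D_i}$. Sum over $i$ and use the first estimate. ∎

## 4. A stability criterion

**Lemma 5.** *There is $C_1$, depending only on $\Omega,\Gamma_D,r$, such that*

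$$
\|q\|\le C_1\big(\beta(q)+\|\rho\nabla q\|\big)\qquad\forall q\in Q_h.
$$

*Proof.* Let $\bar q$ be the mean of $q$. By (F3), choose $v\in H_0^1(\Omega)^d$ with $\operatorname{div}v=q-\bar q$ and $\|\nabla v\|\le C\|q-\bar q\|$. Let $v_h$ be its approximation from Lemma 4(a), vanishing on $\partial\Omega$. Then

$$
\|q-\bar q\|^2=(q,\operatorname{div}v_h)-(\nabla q,v-v_h)\le C\big(\beta(q)+\|\rho\nabla q\|\big)\|q-\bar q\|.
$$

This proves the claim if $\Gamma_D=\partial\Omega$.

Otherwise, fix a smooth field $v_0$ that vanishes on $\Gamma_D$ and satisfies $\int_\Omega\operatorname{div}v_0=1$. By Lemma 1, $\|\nabla(v_0-I_hv_0)\|_\infty\le C\delta$. For small $\delta$ we therefore have $\int_\Omega\operatorname{div}I_hv_0\ge1/2$ and $\|\nabla I_hv_0\|\le C$. Hence

$$
\tfrac12|\bar q|\le|(q,\operatorname{div}I_hv_0)|+|(q-\bar q,\operatorname{div}I_hv_0)|\le C\big(\beta(q)+\|q-\bar q\|\big).\qquad∎
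$$

Put $\|(v,q)\|_s^2=|||(v,q)|||^2+|q|_s^2$. For $q\in X_h$, let $R(q)$ be the least constant such that

$$
|s(q,\psi)-\ell(\psi)|\le R(q)\,|\psi|_s\qquad\forall\psi\in Q_h.
$$

**Proposition 6.** *Suppose that $s$ vanishes on constants and that*

$$
\|\rho\nabla q\|\le\frac1{2C_1}\|q\|+C|q|_s\qquad\forall q\in X_h.\tag{9}
$$

*Then the following hold.*

*(i) Problem (2) is uniquely solvable and uniformly inf-sup stable in $\|\cdot\|_s$.*

*(ii) For $v_h\in V_h$ and $q_h\in X_h$, put $\Theta=\|\nabla(u-v_h)\|+\|p-q_h\|+R(q_h)$. Then*

$$
\|\nabla(u-u_h)\|+\|p-p_h\|+\|\rho\nabla(p_h-q_h)\|+R(p_h)\le C\Theta.
$$

*(iii) Assume dual regularity. Assume also that every $g\in H^1(\Omega)$ has an approximation $g_h\in X_h$ with*

$$
\|g-g_h\|+|g_h|_s\le C\|\rho\nabla g\|.\tag{10}
$$

*Then $\|u-u_h\|\le C\|\rho\|_\infty\Theta$.*

*Proof.* (i) Lemma 5 and (9) give

$$
\|q\|+\|\rho\nabla q\|\le C\big(\beta(q)+|q|_s\big)\qquad\forall q\in Q_h.
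$$

Given $(v,q)\in V_h\times Q_h$, let $M$ be the supremum of $A(v,q;\varphi,\psi)+s(q,\psi)$ over discrete pairs with $\|(\varphi,\psi)\|_s=1$.

Taking $\psi=0$ gives $\beta(q)\le M+\|\nabla v\|$. Testing with $(v,q)$ gives $\|\nabla v\|^2+|q|_s^2\le M\|(v,q)\|_s$. Therefore

$$
\|(v,q)\|_s^2\le C\big(M^2+M\|(v,q)\|_s\big),
$$

and so $\|(v,q)\|_s\le CM$. The system is square, so it is uniquely solvable.

(ii) If $\Gamma_D=\partial\Omega$, subtract from $q_h$ its mean. This does not increase $\Theta$, so we may assume $q_h\in Q_h$. For all discrete test pairs,

$$
A(u_h-v_h,p_h-q_h;\varphi,\psi)+s(p_h-q_h,\psi)=A(u-v_h,p-q_h;\varphi,\psi)+\ell(\psi)-s(q_h,\psi).
$$

By (i), $\|(u_h-v_h,p_h-q_h)\|_s\le C\Theta$. The claim follows from the triangle inequality and $R(p_h)\le R(q_h)+|p_h-q_h|_s$.

(iii) Let $(u^*,p^*)$ solve the dual problem with datum $u-u_h$. Use Lemma 4(a) and (10), subtracting a mean if necessary, to find $(u_h^*,p_h^*)\in V_h\times Q_h$ with

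$$
\|\nabla(u^*-u_h^*)\|+\|p^*-p_h^*\|+|p_h^*|_s\le C\|\rho\|_\infty\|u-u_h\|.
$$

By (2) and (ii),

$$
\begin{aligned}
\|u-u_h\|^2&=A(u-u_h,p-p_h;u^*-u_h^*,p^*-p_h^*)+s(p_h,p_h^*)-\ell(p_h^*)\\
&\le C\Theta\|\rho\|_\infty\|u-u_h\|.\qquad∎
\end{aligned}
$$

## 5. Proof of Theorem 1

If (3) is small, then $q$ is close to a single polynomial on a region $\Lambda$ times wider than a patch. An inverse inequality on that larger region gains the factor $1/\Lambda$.

**Lemma 7.** *For Method I, if $\delta$ is small enough in terms of $\Lambda$, then*

$$
\|\rho\nabla q\|\le C_2\Lambda^{-1}\|q\|+C_\Lambda|q|_s\qquad\forall q\in X_h,
$$

*where $C_2$ depends only on $\Omega$ and $r$.*

*Proof.* Let $\pi_i$ be minimisers in (3). Since $D_i\subset\omega_i$,

$$
\sum_i\rho_i^2\|\nabla(q-\pi_i)\|_{D_i}^2\le C|q|_s^2.\tag{11}
$$

The set $W_i=U(x_i,\Lambda\rho_i)$ is covered by the balls $B_j$ with $x_j\in(C_0\Lambda+4)B_i$. On $W_i\cap B_j$, write $q-\pi_i=(q-\pi_j)+(\pi_j-\pi_i)$. On polynomials, the norms of $L^2(B_j)$ and $L^2(B_i)$ are equivalent up to $C_\Lambda$.

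Apply Lemma 2 to each component of $\nabla q$, with $\alpha=2$ and dilation factor $C_0\Lambda+4$. Together with (11), this gives

$$
\sum_i\rho_i^2\|\nabla(q-\pi_i)\|_{W_i}^2\le C_\Lambda|q|_s^2.
$$

The constant terms of the $\pi_i$ are still free. By (F2) with $k=1$, we can choose them so that

$$
\sum_i\|q-\pi_i\|_{W_i}^2\le C_\Lambda|q|_s^2.\tag{12}
$$

The set $W_i$ lies in $C_0\Lambda B_i$ and contains a ball of radius $\Lambda\rho_i$. Scaling by $\Lambda\rho_i$ gives

$$
\|\nabla\pi_i\|_{\infty,B_i}^2\le C(\Lambda\rho_i)^{-2-d}\|\pi_i\|_{W_i}^2,
$$

with $C$ independent of $\Lambda$. By (O), the sets $W_i$ overlap at most $C\Lambda^d$ times. Using (12), we obtain

$$
\sum_i\rho_i^2\|\nabla\pi_i\|_{B_i}^2\le C\Lambda^{-2-d}\sum_i\|q\|_{W_i}^2+C_\Lambda|q|_s^2\le C\Lambda^{-2}\|q\|^2+C_\Lambda|q|_s^2.
$$

The balls $B_i$ cover $\Omega$, so this estimate and (11) prove the lemma. ∎

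Fix $\Lambda=\max\{1,2C_1C_2\}$, and then fix $\delta$. Now (9) holds, so Proposition 6 applies.

Taking $\pi=0$ in (3) shows that $|q|_s\le C\|\rho\nabla q\|$. Thus $\|\cdot\|_s$ and $|||\cdot|||$ are equivalent, which proves (a).

Since $\ell=0$, Lemma 4(c) gives

$$
\|p-p_I\|+R(p_I)\le\|p-p_I\|+|p_I|_s\le CE(p).
$$

The same lemma with $k=1$ gives (10). Proposition 6(ii) and (iii), with $q_h=p_I$, now prove (b). They also give

$$
|||(u-u_h,p-p_h)|||\le C\mathcal E_1+\|\rho\nabla(p-p_I)\|.
$$

Part (c) follows from Lemma 4(b) and (c). ∎

## 6. Proof of Theorem 2

In this section constants may depend on $\kappa$. Put $X_h^0=X_h\cap H_0^1(\Omega)$. For $\varphi\in X_h$ and $g\in L^2(\Omega)$ we have

$$
\sum_{z\in\mathcal N}m_z\varphi(z)^2\le C\|\varphi\|^2,\qquad \sum_{z\in\mathcal N}m_z^{-1}(g,\phi_z)^2\le C\|g\|^2.\tag{13}
$$

To see the first bound, note that the Jacobian of each reference map is a nonnegative affine function. It is therefore at least $c|K|$ on a fixed interior part of the reference cell, so $|K|\,\|\varphi\|_{\infty,K}^2\le C\|\varphi\|_K^2$. The second bound follows from $|\phi_z|\le C$ and the Cauchy–Schwarz inequality. Both use only the bounded number of nodes per cell, and no bound on valence.

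### Step 1: the inequality (9)

Let $q\in X_h$ and $T=\Lambda h$. We take $h$ so small that $T\le1$ and $T$ is small relative to the polygon.

*The boundary trace.* Divide each side of $\Omega$ into intervals $J$ of length between $T$ and $2T$. Let $\sigma_J^2$ be the contribution to $s_\partial(q,q)$ from vertices interior to $J$. Let $\pi_J$ be the first polynomial piece of $q$ on $J$. In the arclength coordinate $t$,

$$
q-\pi_J=\sum_{z\in\mathcal Z\cap\operatorname{int}J}\ \sum_{k=1}^r[\partial_t^kq]_z\frac{(t-z)_+^k}{k!}\qquad\text{on }J.
$$

The lengths $l_z$ of these vertices sum to at most $8T$. The Cauchy–Schwarz inequality therefore gives

$$
\|q-\pi_J\|_{\infty,J}+T\|\partial_t(q-\pi_J)\|_{\infty,J}\le C_\Lambda h^{-1}\sigma_J.
$$

Combining this with the inverse inequality for $\pi_J$ on $J$ yields

$$
\mu_J:=\|q\|_{\infty,J}+T\|\partial_tq\|_{\infty,J}\le CT^{-1/2}\|q\|_J+C_\Lambda h^{-1}\sigma_J.\tag{14}
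$$

*Extending the trace.* The region between $\partial\Omega$ and a fixed nearby inner parallel polygon consists of one trapezoid for each side. In each trapezoid, map every cross-section parallel to the side affinely onto that side. This defines a Lipschitz retraction $\tau$ of the region onto $\partial\Omega$, with $|\tau(x)-x|\le C\operatorname{dist}(x,\partial\Omega)$. Put

$$
g(x)=\Big(1-\frac{\operatorname{dist}(x,\partial\Omega)}{T}\Big)_+\,q(\tau(x)),\qquad \tilde q=I_hg,
$$

where $g$ is extended by zero. Then $\tilde q=q$ on $\partial\Omega$.

On a cell $K$ where $g\not\equiv0$, Lemma 1 gives

$$
\|\tilde q\|_{\infty,K}+T\|\nabla\tilde q\|_{\infty,K}\le C\max\{\mu_J:J\cap\tau(K)\ne\emptyset\}.
$$

The cells associated in this way with a given $J$ lie within distance $CT$ of it, so their total area is at most $CT^2$. By (14),

$$
T^{-2}\|\tilde q\|^2+\|\nabla\tilde q\|^2\le C\sum_J\mu_J^2\le CT^{-1}\|q\|_{\partial\Omega}^2+C_\Lambda h^{-2}|q|_s^2.\tag{15}
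$$

*The interior.* Put $\varphi=q-\tilde q\in X_h^0$. By (13) and Young's inequality,

$$
(\nabla q,\nabla\varphi)=\sum_{z\in\mathcal N}\varphi(z)j_z(q)\le Ch^{-2}|q|_s\|\varphi\|\le T^{-2}\|\varphi\|^2+C_\Lambda h^{-2}|q|_s^2.
$$

Also $\|\nabla q\|^2\le2(\nabla q,\nabla\varphi)+\|\nabla\tilde q\|^2$. With (15), this gives

$$
\|\nabla q\|^2\le CT^{-2}\|q\|^2+CT^{-1}\|q\|_{\partial\Omega}^2+C_\Lambda h^{-2}|q|_s^2.
$$

By (F3), the boundary term is at most $\frac12\|\nabla q\|^2+CT^{-2}\|q\|^2$. Absorb the gradient and multiply by $\rho^2=\kappa^2h^2$. We obtain

$$
\|\rho\nabla q\|\le C_3\Lambda^{-1}\|q\|+C_\Lambda|q|_s,
$$

where $C_3$ depends only on $\Omega,r,\kappa$.

Fix $\Lambda=\max\{1,2C_1C_3\}$, and then fix $h_0$. This proves (9), and Proposition 6(i) gives stability.

### Step 2: consistency

Let $p\in H^1(\Omega)$ and $\varphi\in C_c^\infty(\Omega)$. Test the momentum equation with $\nabla\varphi$. Since

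$$
(\nabla u,\nabla\nabla\varphi)=(\operatorname{div}u,\Delta\varphi)=0,
$$

we obtain $(\nabla p,\nabla\varphi)=(f,\nabla\varphi)$. By density this holds for all $\varphi\in H_0^1(\Omega)$, in particular for every $\phi_z$. Thus $\ell=\gamma s_0(p,\cdot)$, and

$$
R(q)^2\le\gamma\,s_0(q-p,q-p)+\gamma\,s_\partial(q,q).\tag{16}
$$

The first term can be large for an interpolant on thin cells, so we correct the approximation. Given $g\in H^1(\Omega)$ and $q\in X_h$, define $\xi\in X_h^0$ by

$$
(\xi,\varphi)+h^2(\nabla\xi,\nabla\varphi)=h^2(\nabla(g-q),\nabla\varphi)\qquad\forall\varphi\in X_h^0.
$$

Testing with $\xi$ bounds $\|\xi\|+h\|\nabla\xi\|$ by $Ch\|\nabla(g-q)\|$. Testing with $\phi_z$ gives $h^2j_z(q+\xi-g)=-(\xi,\phi_z)$. By (13),

$$
\|\xi\|+h\|\nabla\xi\|+s_0(q+\xi-g,q+\xi-g)^{1/2}\le Ch\|\nabla(g-q)\|.\tag{17}
$$

Adding $\xi$ does not change $s_\partial$.

Given $(v_h,q_h)$, apply (17) with $g=p$ and $q=q_h$. Then apply Proposition 6(ii) to the pair $(v_h,q_h+\xi)$. By (16) and (17),

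$$
\Theta+\|\rho\nabla(p-q_h-\xi)\|\le C\Big(|||(u-v_h,p-q_h)|||+s_\partial(q_h,q_h)^{1/2}\Big).
$$

This proves the energy estimate in terms of $\mathcal E_2$.

### Step 3: rates and duality

Let $p_I=I_hw$ be as in Lemma 4(c). On each boundary edge, $p_I$ is the one-dimensional interpolant of the smooth function $w$. For $z\in\mathcal Z\cap B_i$ and $1\le k\le r$, it follows that

$$
|[\partial_t^kp_I]_z|\le Cl_z^{\,r+1-k}\|\nabla^{r+1}w\|_{\infty,\omega_i}.
$$

Moreover $l_z\le2h$, $\sum_{z\in\mathcal Z\cap B_i}l_z\le Ch$ and $\nabla^{r+1}\pi_i=0$. Estimate (5) with $k=r+1$ and $\alpha=0$ therefore gives

$$
s_\partial(p_I,p_I)\le C\sum_ih^{2r+4}\|\nabla^{r+1}(w-\pi_i)\|_{\infty,\omega_i}^2\le CE(p)^2.\tag{18}
$$

Together with Lemma 4, this proves $\mathcal E_2\le Ch^r(|u|_{H^{r+1}}+|p|_{H^r})$.

It remains to verify (10). For $p^*\in H^1(\Omega)$, Lemma 4(c) and (18) give

$$
\|p^*-p_I^*\|+h\|\nabla p_I^*\|+s_\partial(p_I^*,p_I^*)^{1/2}\le Ch\|\nabla p^*\|.
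$$

Apply (17) with $g=0$ and $q=p_I^*$. Then $p_I^*+\xi$ is an approximation of $p^*$ that satisfies (10). Proposition 6(iii) gives the $L^2$ estimate. ∎

## 7. Proof of Theorem 3

**(a)** Start from a uniform grid of squares of side $a$. Split its bottom row into any number of thinner rows, and bisect every rectangle. The anisotropic cells are those in $\{x_2\le a\}$, and $h=\sqrt2\,a$. Take

$$
u=0,\qquad p=x_2-1,\qquad f=(0,1),\qquad \psi=(1-x_2/a)_+.
$$

Then $(u,p)$ solves the Stokes problem, $p$ and $\psi$ belong to $Q_h$, and $\|\psi\|+h\|\nabla\psi\|\le Ch^{1/2}$.

The jump terms in $S(p,\psi)$ vanish. The product $\nabla p\cdot\nabla\psi$ equals $-1/a$ in the strip and zero outside it. Each triangle $K$ in the strip contributes through three edges, each with weight at least $|K|/2$. Hence $|S(p,\psi)|\ge\frac32\gamma h^2$.

The discrete trace inequality gives $S(q,q)\le Ch^2\|\nabla q\|^2$ on $X_h$. Testing (2) with $(0,\psi)$, we find

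$$
\tfrac32\gamma h^2\le|(\operatorname{div}u_h,\psi)+S(p_h-p,\psi)|\le Ch^{1/2}\,|||(u-u_h,p-p_h)|||.
$$

This proves (a).

**(b)** We use the corner-patch mechanism known from mixed methods [15, 5].

Let $0<\sigma<1/4$. Choose $a\le\varepsilon/\sqrt2$ and $0<L\le\sigma^2a$ such that $(1-L)/a$ is an integer. In both coordinate directions use the grid points

$$
0,\ L/N,\ 2L/N,\ \ldots,\ L,\ L+a,\ L+2a,\ \ldots,\ 1,
$$

and bisect every rectangle. The mesh has bounded valence and is uniform outside a set of area at most $2L$.

Let $D=(0,L)^2$ and $v\in V_h$. Each edge of $\{L\}\times(0,L)$ belongs to a triangle of width $a$ on its right. Since $v_1(L,0)=0$, the discrete trace inequality on these triangles gives

$$
\Big|\int_0^Lv_1(L,y)\,dy\Big|\le L^{3/2}\|\partial_2v_1(L,\cdot)\|_{(0,L)}\le CL^{3/2}a^{-1/2}\|\nabla v\|.
$$

The same bound holds for the flux through the top of $D$, and $v$ vanishes on its other two sides. Therefore

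$$
\Big|\int_D\operatorname{div}v\Big|\le C\sigma L\|\nabla v\|.\tag{19}
$$

Choose $\zeta\in C_c^\infty((0,1)^2)$ with $\|1-\zeta\|_{(0,1)^2}\le\sigma$. Let $q_N\in Q_h$ be the piecewise linear interpolant of $\zeta(x/L)$, extended by zero. For large $N$ we have $\|q_N-\mathbf 1_D\|\le2\sigma L$. With (19), this gives

$$
\|q_N\|\ge L/2,\qquad \beta(q_N)\le C\sigma L.
$$

Now keep $\sigma,a,L,\zeta$ fixed and let $N\to\infty$. The gradients $\nabla q_N$ stay bounded and are supported on cells of diameter $O(1/N)$. Their jumps have size $O(1/N)$ and occur on $O(N^2)$ edges of length $O(1/N)$. Thus

$$
s(q_N,q_N)=O(N^{-2})+O(N^{-1})\longrightarrow0.
$$

Choosing first $\sigma$ small and then $N$ large gives $\beta(q_N)+|q_N|_s\le\varepsilon\|q_N\|$. ∎
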